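\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{problem*}{Open Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\vol}{vol}

\title[The Greedy Salesman]{The greedy salesman, stable forests,\\
and the art of rewiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The greedy heuristic for the traveling salesman problem repeatedly adds the
shortest edge that can still be part of a tour.  We prove that on $n$
independent random points in $\R^d$, $d\geq 2$, the length of the resulting
tour, divided by $n^{1-1/d}$, converges almost surely to a constant.  The main
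step is to show that the heuristic has a unique outcome on an infinite Poisson
process, although its rule against cycles can carry information over any
distance.  We describe the outcome by a Gale--Shapley stability condition, and
analyze it using invariance, mass transport, and insertion-tolerance.
\end{abstract}

\maketitle

\section{The Greedy Salesman}

A salesman wants to visit $n$ cities and return home, and has no patience for
finding the best route.  (The \df{cities} form a finite set $L\subset\R^d$.
Throughout, $d\geq 2$, and no two pairs of cities are the same distance
apart.)  He lists all pairs of cities from shortest to longest, and works down
the list.  Each pair is accepted as an \df{edge} unless this would give some
city three edges, or would close a cycle.  When the list is exhausted the edges
form a single path through all the cities, for if two paths remained then a
pair consisting of an end of each would have been accepted.  This is the
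\df{greedy path}.  Joining its two ends gives the \df{greedy tour}.

It helps to think of length as time, so that at \df{time} $s$ the salesman has
examined the pairs shorter than $s$.  The edges accepted so far divide the
cities into paths, called \df{fragments}.  (A lone city counts as a fragment.)
A city with $j$ edges has $2-j$ \df{stubs}, and it is \df{free} if it has at
least one stub.  Each fragment has exactly two stubs.  A standard packing
argument shows that long edges are scarce.

\begin{prop}\label{packing}
At time $s$, any set of diameter less than $s$ contains at most two stubs.
Consequently, if $L$ lies in a ball of radius $r$, then the greedy path has at
most $C(r/s)^d$ edges of length at least $s$, where $C$ depends only on $d$.
\end{prop}

\begin{proof}
If two free cities are less than $s$ apart, then the pair was either accepted
or found to close a cycle.  Either way they lie in the same fragment, which
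gives the first claim.  For the second we may assume $s\leq 2r$.  Cover the
ball by $C(r/s)^d$ sets of diameter less than $s$.  The number of fragments at
time $s$ is half the number of stubs, and the number of edges still to come is
one less than the number of fragments.
\end{proof}

Integrating over $s$, we find that the greedy tour through $n$ cities in a
fixed ball has length $O(n^{1-1/d})$.  For uniformly random cities this is the
correct order, since a typical city is at distance of order $n^{-1/d}$ from its
nearest neighbor.  Does the ratio settle down to a limit?  Our main result says
that it does.

\begin{theorem}\label{main}
For each $d\geq 2$ there is a constant $\beta=\beta(d)\in(0,\infty)$ with the
following property.  Let $X_1,X_2,\ldots$ be independent random points of
$\R^d$ with a common density $\varphi$ of bounded support, and let $T_n$ be the
length of the greedy tour through $X_1,\ldots,X_n$.  Then
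\[
\frac{T_n}{n^{1-1/d}}\;\longrightarrow\;\beta\int_{\R^d}\varphi(w)^{1-1/d}\,dw
\]
almost surely and in mean.  For each $\delta>0$, the probability that the two
sides differ by more than $\delta$ decays exponentially in $n$.
\end{theorem}

The obstacle is the rule against cycles.  Imagine two long rows of very closely
spaced cities, which start at distance $1$ from each other and slowly diverge.
The salesman strings each row into a fragment, and at time $1$ he joins their
near ends.  Now add a third closely spaced row linking the far ends.  The
same pair is then rejected, however far away the change was made.  Worse, each
altered decision changes some fragments, and so can alter decisions at
\emph{their} far ends.  We must exclude the possibility that, at some critical
time, these effects begin to spread without limit.

We will do so by letting the salesman loose on an \emph{infinite} random set of
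cities.  There is then no shortest pair with which to start, so we replace the
algorithm by a \emph{stability} condition on its output.  The advantage is that
stability can be checked.  If we alter the cities and manage to guess a stable
outcome, then there is no need to trace the consequences through the algorithm.
We will use this freedom to cut fragments and reconnect them with wires made of
extra cities.  \emph{Invariance} under translations then shows that there is no
critical time.

Beardwood, Halton and Hammersley \cite{bhh} proved that the length of the
\emph{shortest} tour converges almost surely as in Theorem~\ref{main}, with
another constant $\beta_{\rm opt}>0$.  Their theorem has been extended to many
optimization problems (see e.g.\ \cite{steele,yukich}).  The result closest to
ours is that of Avis, Davis and Steele \cite{ads}, who obtained a limit law
for the greedy \emph{matching}, where there is no rule about cycles.  The
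greedy tour, also called the multiple fragment tour, is a standard benchmark.
Experiments in the plane find it roughly $15\%$ longer than optimal
\cite{bentley,jm}, its worst-case ratio is of order $\log n$ \cite{bh}, and its
failure to be asymptotically optimal on random cities is studied in
\cite{fp-scalefree}.  To our knowledge, the existence of a limit had not been
proved in any dimension $d\geq2$, even for the mean of $T_n$ with uniformly
distributed cities.

Our approach comes from the article of Deijfen, Holroyd and Martin
\cite{frogs}, and from the work \cite{hpps,dhh} on which it draws.  There the
outcome of a game on a Poisson process is read off from a unique stable
matching, in the sense of Gale and Shapley \cite{gs}.  It is then determined by
invariance, mass transport, and modifications of the points whose effect is
known exactly.  In that setting uniqueness follows quickly from the absence of
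infinite sequences of points with decreasing consecutive distances.  For us
uniqueness is the main difficulty, and the same tools are used to prove it.
Local modification is a familiar device in percolation \cite{bk}, and the
passage from an infinite object to a limit law follows the pattern of
\cite{as,py}.  We give the arguments in full.

\section{Infinitely many cities}\label{sec:infinite}

Call $L\subset\R^d$ \df{generic} if every bounded set contains only finitely
many of its points, and all distances between pairs are distinct.  A
\df{forest} on $L$ will always mean a graph with vertex set $L$ that has no
cycles and has all degrees at most $2$.  Its components are again called
fragments, although they may now be infinite paths.  Stubs and free cities are
defined as before.  For a forest $F$, let $F_s$ be the forest consisting of its
edges shorter than $s$.

Let $x,y$ be distinct cities and put $s=|x-y|$.  The pair $xy$ is \df{blocked}
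by $F$ if one of the following holds.
\begin{itemize}
\item[(A)] At least one of $x,y$ has two edges in $F_s$.
\item[(B)] The cities $x$ and $y$ lie in the same fragment of $F_s$.
\end{itemize}
For $t\in[0,\infty]$, a forest is \df{$t$-stable} if all its edges are shorter
than $t$, and every pair shorter than $t$ that is not an edge is blocked.
\df{Stable} means $\infty$-stable.  An edge of a forest is never blocked by
that forest.  So if $L$ is finite, induction along the salesman's list shows
that the only $t$-stable forest is the one he has built by time $t$.  The first
claim of Proposition~\ref{packing} holds for every $s$-stable forest, with the
same proof.

In a limit of finite sets, a pair might be rejected because of a cycle that has
escaped to infinity.  We therefore allow a third excuse.
\begin{itemize}
\item[(C)] Both $x$ and $y$ lie in infinite fragments of $F_s$.
\end{itemize}
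A forest is \df{weakly $t$-stable} if all its edges are shorter than $t$, and
every pair shorter than $t$ that is not an edge satisfies (A), (B) or (C).  If
$F$ is weakly $t$-stable and $s\leq t$, then $F_s$ is weakly $s$-stable.

\begin{prop}\label{limit}
Let $L$ be generic and let $t<\infty$.  For each $k\geq1$, let $L_k$ be a
finite generic set that agrees with $L$ on the ball of radius $k$ about the
origin, and let $F^k$ be its $t$-stable forest.  Then along some subsequence
the edges of $F^k$ at each city of $L$ are eventually constant, and the limit
is a weakly $t$-stable forest on $L$.  In particular, such a forest exists.
\end{prop}

\begin{proof}
Each city has finitely many others within distance $t$, so a diagonal argument
gives a convergent subsequence.  The limit $F$ is a forest.  Let $xy$ be a pair
of length $s<t$ that is not an edge of $F$.  It is blocked by $F^k$ for all
large $k$ in the subsequence.  If (A) holds infinitely often then it holds for
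$F$.  Otherwise (B) holds for all large $k$.  In that case, if the fragment of
$x$ in $F_s$ is finite, then it is eventually also the fragment of $x$ in
$F^k_s$, and so it contains $y$.  The same applies with $x$ and $y$ exchanged.
Thus (B) or (C) holds for $F$.
\end{proof}

Uniqueness can fail.  If the two diverging rows of the last section go on
forever, then a weakly stable forest may either join their ends or not.

\subsection{Random cities}

Now let $L$ be a Poisson process of intensity $1$ on $\R^d$.  It is almost
surely generic, and its law is invariant under translations.

\begin{theorem}\label{unique}
With probability $1$, for every $t\in[0,\infty]$ there is exactly one weakly
$t$-stable forest on $L$, and it is $t$-stable.  Every fragment of the stable
forest is a doubly infinite path.
\end{theorem}

The proof is by a continuous induction on time.  Say that $t$ is \df{settled}
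if, with probability $1$, for every $s\leq t$ there is exactly one weakly
$s$-stable forest on $L$.  Time $0$ is settled.  Suppose that $t<\infty$ is
settled, and let $F$ be the weakly $t$-stable forest.  By
Proposition~\ref{limit} it is the limit of the $t$-stable forests of the cities
in large balls, so it is a measurable function of $L$.  By uniqueness, this
function commutes with translations.

We can therefore use the \df{mass transport principle}: if cities send
non-negative masses to one another, according to a measurable rule that
commutes with translations, then the expected mass sent out by the cities in a
cube equals the expected mass they receive.  (See \cite{blps} or
\cite[Lemma~8]{hpps}.)

\begin{prop}\label{norays}
Let $t<\infty$ be settled.  With probability $1$, the forest $F$ is $t$-stable,
and each of its free cities lies in a finite fragment.
\end{prop}

\begin{proof}
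Fix $s\leq t$.  If a fragment of $F_s$ is a one-way infinite path, let each of
its cities send mass $1$ to its end.  No city sends more than $1$, whereas such
an end receives infinite mass.  So almost surely there are no such fragments.
This holds simultaneously for $s=t$ and all rational $s<t$, and the case $s=t$
is the second claim.

Now suppose that a non-edge $xy$ of length $s<t$ satisfies (C) but not (A).  No
edge has length exactly $s$.  Hence, for rational $s'$ slightly greater than
$s$, the city $x$ is still free in $F_{s'}$ and still lies in an infinite
fragment.  This is a contradiction.
\end{proof}

What can happen just after time $t$?  Given $\varepsilon>0$, call $xy$ a
\df{candidate} if $x$ and $y$ are free in $F$ and
$t\leq|x-y|<t+\varepsilon$.  Let $H$ be the graph obtained by adding all
candidates to $F$.  A component of $H$ is \df{wild} if it is infinite and
contains a free city; the cities of such a component are also called wild.
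A doubly infinite fragment has no free cities, so it is a component of $H$ by
itself, and is not wild.  Thus a wild component consists of infinitely many
finite fragments, linked by candidates.

\begin{prop}\label{tame}
Let $t<\infty$ be settled.  There exists $\varepsilon>0$ such that, with
probability $1$, there are no wild components.
\end{prop}

This is plausible because candidates are rare when $\varepsilon$ is small.
However, we know nothing yet about the sizes of the fragments, and very large
fragments can be linked up by very few candidates.  The proof occupies the next
section.  First we see why the proposition is enough.

\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose that $t<\infty$ is settled, and take $\varepsilon$ from
Proposition~\ref{tame}.  Let $F'$ be weakly $s$-stable, where
$t<s\leq t+\varepsilon$.  Then $F'_t=F$, and all other edges of $F'$ are
candidates.  Every candidate lies in a finite component of $H$, so (C) cannot
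apply to it.  Therefore a candidate shorter than $s$ is an edge of $F'$ if and
only if it is not blocked.  Whether it is blocked depends only on $F$ and on
the shorter candidates in the same component.  Taking the candidates of each
component in order of length, we see that $F'$ is uniquely determined.
Together with the existence statement in Proposition~\ref{limit}, this shows
that $t+\varepsilon$ is settled.

If settled times $t_k$ increase to a finite limit $t$, then $t$ is also
settled, since a weakly $t$-stable forest is the union of its restrictions to
the times $t_k$.  So the settled times cannot have a finite supremum, and all
finite times are settled.  By Proposition~\ref{norays}, applied at integer
times, the corresponding forests are $t$-stable.  They are nested, and their
union is stable and is the only weakly stable forest.

Finally, any two free cities of a stable forest lie in the same fragment, so
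there are at most two of them.  By invariance all unit cubes contain the same
expected number of free cities, and this number must therefore be $0$.  A
forest with no free cities consists of doubly infinite paths.
\end{proof}

\section{Loose edges, fine wires}

Here is the idea behind Proposition~\ref{tame}.  Each fragment of a wild
component needs a candidate to link it to the others.  Candidates are rare, so
free cities must be rare along a wild component.  On the other hand, by adding
cities we will be able to cut a wild component at most places along its route,
creating a free city that is still wild.  The Poisson process tolerates such
additions, so free cities cannot be rare after all.

\subsection{Rare events on infinite clusters}

We first make precise the statement that an infinite connected set cannot
concentrate on rare events, however cleverly it is chosen.  The counting
argument is a standard one for lattice animals (see e.g.\ \cite{cggk}).  Call
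two sites of $\Z^d$ adjacent if they are at $\ell^\infty$ distance $1$.  A
random set $W\subseteq\Z^d$ has \df{range} $r$ if the events $\{z\in W\}$ are
jointly independent whenever the sites $z$ have pairwise $\ell^\infty$
distances greater than $r$.

\begin{prop}\label{animals}
For every $\eta>0$ and integer $r\geq1$ there exists $q=q(\eta,r,d)>0$ such
that the following holds.  Let $V$ and $W$ be random subsets of $\Z^d$ whose
joint law is translation-invariant.  Suppose that all connected components of
$V$ are infinite, that $W$ has range $r$, and that $\P(0\in W)\leq q$.  Then
\[
\P(0\in V\cap W)\leq\eta\,\P(0\in V).
\]
\end{prop}

\begin{proof}
There are at most $c^m$ connected sets of size $m$ containing a given site,
where $c=c(d)$.  Any $k$ sites include at least $k/(2r+1)^d$ with pairwise
distances greater than $r$.  So a given set of size $m$ has more than $\eta m$
sites in $W$ with probability at most $2^m q^{\eta m/(2r+1)^d}$.  Choose $q$ so
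that this is at most $(2c)^{-m}$.

Let $\Lambda=\{-n,\ldots,n\}^d$, and let $\partial\Lambda$ be its outermost
layer of sites.  Since the components of $V$ are infinite, the set
$A=(V\cap\Lambda)\cup\partial\Lambda$ is connected.  It has at least $n$ sites,
and contains a fixed corner of $\Lambda$.  Hence $|A\cap W|\leq\eta|A|$ except
with probability at most $\sum_{m\geq n}2^{-m}=2^{1-n}$.  Taking expectations,
\[
|\Lambda|\,\P(0\in V\cap W)\leq
\eta|\Lambda|\,\P(0\in V)+\eta|\partial\Lambda|+2^{1-n}|\Lambda|.
\]
Divide by $|\Lambda|$ and let $n\to\infty$.
\end{proof}

This already gives Proposition~\ref{tame} for $t=0$.  Let $\varepsilon<1$.  Let
$V$ index the unit lattice cubes that contain a wild city, and let $W$ index
those that contain a city within distance $\varepsilon$ of another city.  Then
$V\subseteq W$, and taking $\eta=1/2$ shows that $V$ is almost surely empty if
$\varepsilon$ is small enough.

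For the rest of the section, fix a settled time $t\in(0,\infty)$, let $F$ be
the $t$-stable forest, and assume that $\varepsilon\leq t$.

\subsection{Where to cut}

Not every edge can be safely cut, because it may be part of the reason that
some distant pair was rejected.  A \df{chord} is a non-edge $xy$ of length
$s<t$ for which (A) fails.  Since $F$ is $t$-stable, (B) must hold, and so $x$
and $y$ are the two ends of a fragment of $F_s$.  We call this fragment the
\df{arch} of the chord.  An edge of $F$ is \df{loose} if it belongs to no arch.
A \df{joint} is a city that is either free or an endpoint of a loose edge.

Partition $\R^d$ into the cubes $Q_z=2t(z+[0,1)^d)$ for $z\in\Z^d$, and let
\[
V=\{z\in\Z^d: Q_z\text{ contains a wild joint}\}.
\]
Arches can be long, and might cover almost all of a fragment.  Fortunately, the
two ends of an arch are close together, and this allows us to step over it.

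\begin{prop}\label{joints}
All connected components of $V$ are infinite.
\end{prop}

\begin{proof}
Any two arches are nested or vertex-disjoint, because they are fragments of
$F_s$ and $F_{s'}$ for some $s,s'$.  So within a finite fragment of $F$, the
maximal arches are vertex-disjoint subpaths, and the remaining edges are
exactly the loose ones.  The joints of the fragment are thus its cities that
are not interior to a maximal arch, and they include its ends.  List them in
order along the fragment.  Two consecutive joints form either a loose edge or a
chord, and so are less than $t$ apart.

A wild component consists of infinitely many finite fragments, whose ends are
linked by candidates, and candidates are shorter than $2t$.  Its joints
therefore form an infinite set that is connected by steps shorter than $2t$.
Such a step stays within one cube or moves to an adjacent cube.
\end{proof}

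\subsection{How to mend}

Cutting an edge creates two stubs, which will normally disturb everything
around them.  To prevent this we exploit a simple feature of conditions (A) and
(B): they remain true when an edge is replaced by a path of shorter edges.

Let $S\subset\R^d$ have finitely many points in each bounded set, and let
$\Gamma$ be a finite graph with vertices in $S$.  A \df{wiring} of $\Gamma$
over $S$ consists of an ordering of its edges and, for each edge $uv$, a path
from $u$ to $v$ called a \df{wire}.  The inner points of the wires must be
distinct points outside $S$, and must satisfy the following.
\begin{itemize}
\item[(W)] Each inner point of a wire is strictly closer to both of its
neighbors on that wire than to any other point of $S$, of the same wire, or of
an earlier wire.
\end{itemize}
Nothing is required about later wires.  This is what allows wires to cross each
other in the plane.

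\begin{prop}\label{wires}
If the vertices of $\Gamma$ lie in an open ball and $h>0$, then there is a
wiring of $\Gamma$ over $S$ that lies in the ball and has all its steps shorter
than $h$.
\end{prop}

\begin{proof}
Construct the wires one at a time.  Since $d\geq2$, there are infinitely many
circular arcs from $u$ to $v$ that are shorter than a semicircle, lie in the
ball, and have disjoint interiors.  Choose one that avoids all other points of
$S$ and of the earlier wires.  It is at positive distance from these points.
Dividing it into sufficiently many equal parts gives the required wire.
\end{proof}

We will add cities by taking the union of $L$ with an independent Poisson
process $\Xi$ of intensity $1$ on a ball $B^+$.  The law of $L\cup\Xi$ has
density $e^{-\vol B^+}\,2^N$ with respect to that of $L$, where $N$ is the
number of points in $B^+$.  In particular, every almost sure property of $L$ is
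shared by $L\cup\Xi$.  This is a form of \df{insertion-tolerance} (see
\cite{hs}).  Moreover, for any measurable set $\mathcal E$ of configurations
and any $K$,
\begin{equation}\label{insert}
\P\bigl(L\cup\Xi\in\mathcal E,\ |(L\cup\Xi)\cap B^+|\leq K\bigr)
\leq 2^K\,\P(L\in\mathcal E).
\end{equation}

Let $\psi$ be the expected number of wild free cities in $Q_0$.  By
Proposition~\ref{packing}, a cube $Q_z$ contains at most $C_1$ free cities,
where $C_1$ depends only on $d$.  In particular $\psi$ is finite.

\begin{prop}\label{surgery}
There is a constant $C_2$, not depending on $\varepsilon\in(0,t]$, such that
\[
\P(0\in V)\leq C_2\,\psi.
\]
\end{prop}

\begin{proof}
Let $B$ and $B^+$ be the open balls about the origin of radii $10dt$ and
$10dt+t$, and let $\Xi$ be as above.  Let $\mathcal E$ be the set of
configurations that have a wild free city in $B$.

\smallskip
\emph{Plans and good cubes.}  A \df{plan} is a graph whose vertices are the
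cities in $B^+$ together with three labels $1,2,3$.  Given $L$, there are
finitely many plans.  We say that $\Xi$ \df{realizes} a plan if it consists of
exactly the following points.
\begin{enumerate}
\item[(i)] A set $Z=\{z_1,z_2,z_3\}$ of three points in $B$, at distance
greater than $t$ from each other and from the complement of $B$.
\item[(ii)] The inner points of a wiring of the plan over $L\cup Z$, with label
$i$ standing for $z_i$, in which all steps are shorter than $h$.  Here $h$ is
the minimum of $t$ and the smallest distance between two points of
$(L\cap B^+)\cup Z$.
\end{enumerate}
By Proposition~\ref{wires}, every plan is realized by some finite subset of
$B^+$.  The conditions amount to finitely many strict inequalities, so they
persist when the points of this subset are moved slightly.  Hence, given $L$,
each plan is realized by $\Xi$ with positive probability.

Call $Q_0$ \df{good} if, for every plan,
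\[
\P\bigl(\Xi\text{ realizes the plan, and }|(L\cup\Xi)\cap B^+|\leq K
\bigm| L\bigr)\geq 1/K.
\]
This depends only on the cities within distance $t$ of $B^+$, it does not
involve $\varepsilon$, and its probability tends to $1$ as $K\to\infty$.
Define goodness of the other cubes by translation.  The indices of the cubes
that are not good form a set whose range depends only on $d$.  By
Propositions~\ref{animals} and \ref{joints}, with $\eta=1/2$, we may fix $K$,
independently of $\varepsilon$, so that
\begin{equation}\label{half}
\P(0\in V)\leq 2\,\P(0\in V,\ Q_0\text{ is good}).
\end{equation}

\smallskip
\emph{Choosing a plan.}  Suppose that $0\in V$ but $L\notin\mathcal E$, and
write $D=L\cap B$.  Then $Q_0$ contains an endpoint of a loose edge $e$ in a
wild component.  Both endpoints of $e$ lie in $D$, so neither is free.  When
$e$ is deleted from $H$, at least one endpoint, $u$ say, is left in an infinite
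component.

Add the three labels to $F$ as isolated vertices, and proceed as follows.
Delete $e$, and join $u$ to label $1$.  Then, as long as $D$ contains two free
cities in different fragments, join two such cities.  When this is no longer
possible, the stubs remaining in $D$ all belong to one fragment, so there are
at most two of them.  Join the first, if there is one, to label $2$, and the
second to label $3$.

No cycle has been created, so the result is a forest.  Every city in $D$ now
has two edges, every city outside $D$ has the same edges as in $F$, and label
$1$ has one edge.  Our plan consists of all edges of this forest that meet $D$.
Suppose that $\Xi$ realizes it.  Replacing each edge of the plan by its wire
gives a forest $F'$ on $L\cup\Xi$.  Note that
\begin{equation}\label{shorter}
\begin{gathered}
\text{every edge of $F$ other than $e$ is either an edge of $F'$,}\\
\text{or has been replaced by a wire whose steps are shorter than it.}
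\end{gathered}
\end{equation}

\smallskip
\emph{Checking stability.}  We claim that $F'$ is $t$-stable.  Its edges are
shorter than $t$.  Let $xy$ be a non-edge of $F'$ of length $s<t$.  There are
three cases.

Suppose that one of $x,y$ is an inner point of a wire.  Name them so that $x$
is such a point, and $y$ is not an inner point of a later wire.  By (W), both
edges at $x$ are shorter than $s$, so (A) holds.

Suppose next that $x,y\in L\cup Z$, and that one of them is in $D\cup Z$.  By
(i), one of them, say $x$, is then in $D$.  Both lie in $B^+$, so $s\geq h$.
But both edges at $x$ are steps of wires, and so are shorter than $h$.  Again
(A) holds.

Finally, suppose that $x,y\in L\setminus D$.  Then $xy$ is not an edge of $F$
either.  If it satisfies (A) for $F$, then it does so for $F'$, by
\eqref{shorter} and because $e$ meets neither $x$ nor $y$.  Otherwise it is a
chord of $F$.  Its arch does not contain the loose edge $e$, so by
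\eqref{shorter} it satisfies (B) for $F'$.  This proves the claim.

\smallskip
\emph{Comparing probabilities.}  Since $t$ is settled, insertion-tolerance
shows that $L\cup\Xi$ almost surely has only one $t$-stable forest.  When the
plan is realized, this forest must be $F'$.  The wild free cities of $F$ all
lie outside $D$, so they are still free in $F'$, and the candidates between
them are still candidates.  By \eqref{shorter}, the city $u$ therefore still
lies in an infinite component of the graph $H$ for the new configuration.  It
is wired to $z_1$, which is free.  Thus $L\cup\Xi\in\mathcal E$.

By the definition of a good cube and \eqref{insert}, it follows that
\[
\tfrac1K\,\P(0\in V,\ Q_0\text{ is good},\ L\notin\mathcal E)
\leq 2^K\,\P(L\in\mathcal E).
\]
With \eqref{half}, this gives $\P(0\in V)\leq 2(1+K2^K)\,\P(L\in\mathcal E)$.
Finally, $\P(L\in\mathcal E)$ is at most $\psi$ times the number of cubes $Q_z$
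that meet $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tame}]
We have dealt with $t=0$, so let $t>0$.  Each fragment of a wild component has
at least one end that belongs to a candidate.  Let every wild free city
distribute mass $1$ equally among such ends of its own fragment.  No city
receives more than $2$, and only wild free cities that belong to candidates
receive anything.

Let $W$ be the set of $z$ for which $Q_z$ contains a city whose distance to
some other city lies in $[t,t+\varepsilon)$.  Free cities are joints, so any
cube that receives mass is indexed by a site of $V\cap W$.  The mass transport
principle gives
\[
\psi\leq 2C_1\,\P(0\in V\cap W).
\]
The set $W$ has range $2$, and $\P(0\in W)\to0$ as $\varepsilon\to0$.  Apply
Proposition~\ref{animals} with $\eta=1/(4C_1C_2)$, and then
Proposition~\ref{surgery}.  For $\varepsilon$ small enough we obtain
\[
\psi\leq 2C_1\eta\,\P(0\in V)\leq\psi/2.
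\]
Hence $\psi=0$.  Every wild component contains a free city, so almost surely
there are none.
\end{proof}

It may seem odd that we never estimated the size of a fragment.  Invariance
made this unnecessary.  Both $\psi$ and $\P(0\in V)$ could in principle have
been extremely small, but we only had to compare them with each other, and mass
transport is indifferent to how far the mass travels.

\section{Back to the tour}

From now on, $F$ denotes the stable forest of the Poisson process $L$ of
intensity $1$.  Let $\rho(s)$ be the expected number of stubs of $F_s$ in a
unit cube, and for $p>0$ put
\[
\beta_p=\frac12\int_0^\infty p\,s^{p-1}\rho(s)\,ds.
\]
Every city eventually has two edges, so its stubs at time $s$ correspond to its
edges of length at least $s$.  Thus $\beta_p$ is the expected sum, per unit
volume, of the $p$th powers of the edge lengths of $F$, and it is positive.
Proposition~\ref{packing} gives $\rho(s)\leq\min(2,Cs^{-d})$, so $\beta_p$ is
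finite for $p<d$.

\subsection{Counting stubs}

Theorem~\ref{main} is the case $p=1$ of the following, with $\beta=\beta_1$.

\begin{theorem}\label{powers}
Let $0<p<d$, and let $X_1,X_2,\ldots$ be as in Theorem~\ref{main}.  Let
$T_n^{(p)}$ be the sum of the $p$th powers of the edge lengths of the greedy
tour through $X_1,\ldots,X_n$.  Then
\[
\frac{T^{(p)}_n}{n^{1-p/d}}\;\longrightarrow\;
\beta_p\int_{\R^d}\varphi(w)^{1-p/d}\,dw
\]
almost surely and in mean.  For each $\delta>0$, the probability that the two
sides differ by more than $\delta$ decays exponentially in $n$.
\end{theorem}

\begin{proof}
Let $Y_n=\{n^{1/d}X_1,\ldots,n^{1/d}X_n\}$, and let $M_n(s)$ be the number of
edges of length at least $s$ in its greedy path.  We first fix $s>0$ and show
that $M_n(s)/n$ is close to
\[
m(s)=\frac12\int_{\R^d}\varphi(w)\,\rho\bigl(\varphi(w)^{1/d}s\bigr)\,dw.
\]

For a finite generic set $A$, let $g(A)$ be the number of stubs of its
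$s$-stable forest in the cube $[0,1)^d$.  By Proposition~\ref{packing}, $g$ is
bounded by a constant $c_s$.  There are $M_n(s)+1$ fragments at time $s$, so
\[
2(M_n(s)+1)=\int_{\R^d} g(Y_n-y)\,dy.
\]
Let $B_R$ be the closed ball about the origin of radius $R>\sqrt d+s$.  For any
generic $A$, let $g_R^+(A)$ and $g_R^-(A)$ be the maximum and minimum of
$g(A')$ over all finite generic sets $A'$ that agree with $A$ on $B_R$.  These
depend only on $A\cap B_R$.  (They are measurable, because the greedy path
depends only on the order of the distances, so that the points of $A'$ outside
$B_R$ may be taken to be rational.  If $A\cap B_R$ is not generic, set both to
$0$.)  Then $2(M_n(s)+1)$ lies between the two quantities
\[
I^\pm_{n,R}=\int_{\R^d} g_R^\pm(Y_n-y)\,dy.
\]

Here is where we use uniqueness.  Let $L^\lambda$ be a Poisson process of
intensity $\lambda>0$.  As $R\to\infty$, both $g_R^+(L^\lambda)$ and
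$g_R^-(L^\lambda)$ converge almost surely to the number of stubs in $[0,1)^d$
of its $s$-stable forest.  Indeed, if not, then Proposition~\ref{limit} would
produce a second weakly $s$-stable forest, contradicting a rescaled version of
Theorem~\ref{unique}.  By scaling and bounded convergence,
\begin{equation}\label{local}
\lim_{R\to\infty}\E\, g_R^\pm(L^\lambda)=\lambda\,\rho(\lambda^{1/d}s).
\end{equation}
This also holds trivially for $\lambda=0$.

A change of variables gives
\[
\frac1n\,\E I_{n,R}^\pm=\int_{\R^d}\E\, g_R^\pm\bigl(Y_n-n^{1/d}w\bigr)\,dw.
\]
The integrand is at most $c_s$, and vanishes for $w$ outside a bounded set that
does not depend on $n$ or $R$.  If $w$ is a Lebesgue point of $\varphi$, then
the restriction of $Y_n-n^{1/d}w$ to $B_R$ converges in total variation to that
of $L^{\varphi(w)}$, by the Poisson approximation to the binomial.  Applying
dominated convergence twice and using \eqref{local}, we get
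\[
\lim_{R\to\infty}\lim_{n\to\infty}\frac1n\,\E I_{n,R}^\pm=2m(s).
\]
Moving a single point $X_i$ changes $I_{n,R}^\pm$ by at most
$b=2c_s\vol B_R$.  By the bounded differences inequality \cite{mcd}, it
therefore deviates from its mean by more than $an$ with probability at most
$2\exp(-2a^2n/b^2)$.  Choosing $R$ large, we conclude that for every $s,a>0$,
\begin{equation}\label{fixed}
\P\bigl(|M_n(s)/n-m(s)|>a\bigr)\quad\text{decays exponentially in $n$.}
\end{equation}

The edge that closes the tour has bounded length, so
\begin{equation}\label{layers}
\frac{T_n^{(p)}}{n^{1-p/d}}
=\int_0^\infty p\,s^{p-1}\,\frac{M_n(s)}{n}\,ds+O\bigl(n^{p/d-1}\bigr).
\end{equation}
Both $M_n(s)/n$ and $m(s)$ are non-increasing in $s$.  By
Proposition~\ref{packing} they are at most $\min(1,Cs^{-d})$, where $C$ now
depends on the support of $\varphi$.  Since $p<d$, the integral in
\eqref{layers} is thus within any prescribed distance of
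\[
\int_0^\infty p\,s^{p-1}m(s)\,ds=\beta_p\int_{\R^d}\varphi(w)^{1-p/d}\,dw,
\]
provided $M_n(s)/n$ is close enough to $m(s)$ at a suitable fixed finite set of
values of $s$.  The exponential bound now follows from \eqref{fixed}.  Almost
sure convergence follows by the Borel--Cantelli lemma, and convergence in mean
because \eqref{layers} is uniformly bounded.
\end{proof}

\subsection{Long edges}

The restriction $p<d$ cannot be relaxed.  The following proof adapts an
argument used for stable matchings in \cite{hpps} and \cite{frogs}, with wires
in place of deletions.

\begin{prop}\label{long}
We have $\beta_d=\infty$.
\end{prop}

\begin{proof}
Let $\ell(x)$ be the length of the longer of the two edges of $F$ at $x$, and
let $D$ be the set of cities with $\ell(x)\geq|x|-1$.  By invariance, $\E|D|$
is the volume of the unit ball times the expected sum of $(\ell(x)+1)^d$ over
the cities in a unit cube.  So if $\beta_d<\infty$ then $D$ is almost surely
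finite.

In that case add a new city $z$ in the open unit ball, and replace every edge
that meets $D$ by a wire, using a wiring over $L\cup\{z\}$.  Take the steps to
be shorter than the distance from any city of $D$ to any other point of
$L\cup\{z\}$.  The resulting forest is stable.  Indeed, non-edges that meet $D$
or an inner point of a wire satisfy (A), as in the proof of
Proposition~\ref{surgery}.  Non-edges within $L\setminus D$ remain blocked.
And if $x\in L\setminus D$ then $\ell(x)<|x-z|$, so $xz$ satisfies (A).

For a large enough fixed ball, the probability is positive that an independent
Poisson process $\Xi$ on that ball consists of just such a city $z$ and the
inner points of just such wires.  Then $L\cup\Xi$ has a stable forest in which
$z$ has no edges.  By insertion-tolerance this contradicts
Theorem~\ref{unique}.
\end{proof}

By \eqref{fixed} and Fatou's lemma, it follows that $T_n^{(d)}\to\infty$ almost
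surely, although the normalizing factor $n^{1-p/d}$ equals $1$ when $p=d$.

\subsection{The price of greed}

We can now compare our salesman with a more patient competitor.  The strict
inequality below is obtained by counting a local pattern, a method used in
\cite{fp-separating,fp-scalefree}.  The new point is the existence of the
limit.

\begin{cor}
In the setting of Theorem~\ref{main}, the ratio of the length of the greedy
tour to that of the shortest tour converges almost surely to
$\beta/\beta_{\rm opt}$.  This constant depends only on $d$, and is strictly
greater than $1$.
\end{cor}

\begin{proof}
Convergence follows from Theorem~\ref{main} and the theorem of Beardwood,
Halton and Hammersley.  For the strict inequality, consider the coplanar points
\[
w=(2,5),\qquad x=(0,0),\qquad y=(5,0),\qquad z=(-6,-5).
\]
In order of length, the pairs are $xy$, $wx$, $wy$, $xz$, $yz$, $wz$.  If there
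are no other cities within distance $30$ of $x$, then the greedy tour contains
the path $w,x,y,z$.  The path $w,y,x,z$ has the same ends, and is shorter by
$\sqrt{29}+\sqrt{146}-\sqrt{34}-\sqrt{61}>3$.  All this remains true when the
points are slightly perturbed.

Now take $\varphi$ uniform on the unit cube.  The expected number of isolated,
slightly perturbed translates of this pattern in $Y_n$ is at least $cn$ for
large $n$, where $c>0$.  They are disjoint, so the improvements can be made
simultaneously.  Hence $\beta\geq\beta_{\rm opt}+3c$.
\end{proof}

Our argument gives neither a rate of convergence nor the value of $\beta$.  It
also leaves open a basic question about the infinite object.  A finite set of
cities always ends up on a single path, but the last few edges are very long,
and need not survive in the limit.

\begin{problem*}
For which $d\geq2$, if any, does the stable forest of the Poisson process
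consist of a single doubly infinite path?
\end{problem*}

\end{document}
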